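# Boolean Threshold Networks with Ties: Order and Chaos Beyond the Annealed Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold networks in which a gene keeps its state when its inputs cancel are used to model the yeast cell cycle. For zero threshold and equally likely activators and repressors, one annealed calculation places the onset of chaos at connectivity $K=1$ and another between $K=12$ and $K=13$. Both disagree with simulations. Here we analyse the quenched networks rigorously. For $K\le10$, a random state of a network of $N$ genes reaches a fixed point in $O(\log N)$ steps with high probability, and the final damage is of the order of the initial damage. The same holds for every $K$ if activators or repressors are rare enough. In the infinite network, freezing extends to $K=11$, and there is a chaotic phase for $K\ge100$. We also show that every attractor is a fixed point or has a positive fraction of blinking genes, and that at zero threshold all basins are exponentially small.

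## 1 Introduction

Boolean networks describe gene regulation without kinetic parameters [1]. In the threshold version, a gene is switched on or off by the balance of its activators and repressors. The cell-cycle models of budding and fission yeast [2,3] add one rule: at a tie, the gene keeps its state. This rule gives every node a memory.

The phase diagram of a random network is usually obtained from the annealed approximation [4], which is exact at fixed times for large networks without memory [5]. With ties it has given conflicting answers. Write $u_n=\binom{2n}{n}4^{-n}$, and take threshold zero, $K$ inputs per node and equally likely weights $\pm1$.

- Szejka, Mihaljev and Drossel [6] obtained the sensitivity $Ku_K/2$, which exceeds one from $K=13$ on. Their simulations found only fixed points up to $K=16$.
- Zañudo, Aldana and Martínez-Mekler [7] included the damage that a tied node retains. They obtained $S=(K+1)u_K$, and hence chaos for all $K>1$. Their diagram also puts the repressor-rich side in the chaotic phase. Their simulations, however, showed a final damage that depends on the initial one, and a huge number of attractors.

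Mozeika and Saad [8] derived the exact large-$N$ equation for the law of a trajectory (see also [9]). Its size grows exponentially with time, so it can be evaluated only at short times. We know of no earlier proof of either phase over these ranges of connectivity.

In this work we bound the quenched dynamics at all times. The main idea is to count sign changes of the input sum, which gives a closed inequality despite the memory. Sec. 2 defines the model. Sec. 3 establishes the ordered and chaotic phases, and Sec. 4 describes the attractors. Sec. 5 discusses the results and what remains open. The longer proofs are in the appendices. No simulations are used.

## 2 The Boolean threshold network model

### 2.1 Definition and general properties

There are $N$ nodes with states $\sigma_i\in\{0,1\}$, and we put $s_i=2\sigma_i-1$. Node $i$ has $K$ incoming links. Link $(i,k)$ has a uniformly chosen source $j(i,k)$ and a weight $a_{ik}$, equal to $+1$ with probability $p$ and to $-1$ with probability $q=1-p$. These choices are independent and fixed in time. For an integer threshold $\theta$, the synchronous dynamics is

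$$H_i(t)=\sum_{k=1}^K a_{ik}\sigma_{j(i,k)}(t)-\theta,\qquad 
s_i(t+1)=\begin{cases}\operatorname{sgn}H_i(t),&H_i(t)\ne0,\\ s_i(t),&H_i(t)=0.\end{cases}\tag{1}$$

The initial state is uniformly random. A *damaged copy* is obtained by reversing each initial value independently with probability $h_0$.

"With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$. Such statements remain true if repeated sources and self-links are forbidden, because that event has probability bounded away from zero.

A node *flips at time $t$* if $\sigma_i(t)\ne\sigma_i(t-1)$. Link $(i,k)$ is *unstable at time $t$* if $H_i(t)=0$ and $a_{ik}s_{j(i,k)}(t)=s_i(t)$. This means that reversing its source would flip node $i$.

**Lemma 1.** *Suppose that during $[t,t']$, where $t'\le\infty$, at most one link of node $i$ has a non-constant source. Then $i$ flips at most once in $[t+1,t'+1]$. It does not flip in $[t+2,t'+1]$ unless that link is unstable at time $t$.*

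*Proof.* The field takes at most two consecutive integer values, so it never takes both signs. If $H_i(t)\ne0$, the node adopts the only available sign at time $t+1$. If $H_i(t)=0$, the other value of the field is $-a_{ik}s_{j(i,k)}(t)$, which moves the node only if the link is unstable. ∎

### 2.2 The infinite network

The *infinite network* is the $K$-ary tree in which each vertex is regulated by its children, with independent weights and initial values. In the finite network, the fixed-depth in-neighbourhoods of two given nodes are w.h.p. disjoint trees. By Chebyshev's inequality, the average over nodes of any function of such a neighbourhood therefore converges in probability to its expectation at the root. This is the limit studied in [5,8].

On the tree, let $r_t$ be the probability that the root flips at time $t$. Let $h_t$ be the probability that it differs between the two copies at time $t$. We write $H,s$ for the field and state of the root, and $a_k,s_k$ for its weights and inputs. The inputs have independent trajectories, each distributed like that of the root.

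The *pattern* of a node is its trajectory up to exchange of 0 and 1. When two copies are followed, it is the pair of trajectories up to simultaneous exchange.

**Lemma 2.** *Let $\theta=0$ and $p=1/2$. Put $x_k(t)=a_ks_k(t)$ and $x_{K+k}(t)=a_k$ for $k\le K$, so that*

$$2H(t)=x_1(t)+\dots+x_{2K}(t).$$

*Given the patterns of the inputs, these $2K$ signs at any one time, together with $s(0)$, are independent and fair.*

*Proof.* Reversing the incoming weights and the initial value of input $k$ complements its trajectory, in both copies, and preserves probabilities. So $s_k(t)$ is fair given its pattern. The weight $a_k$ is fair and independent of that trajectory, so $a_k$ and $a_ks_k(t)$ are independent and fair. Different inputs are independent. ∎

The signs at other times, or in the other copy, follow from these by reversals that the patterns dictate. In particular $P(H(t)=0)=u_K$.

## 3 The phase diagram

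### 3.1 Freezing

Let $X_m$ be a sum of $m$ independent fair signs.

**Theorem 1.** *Define $\lambda$ in any one of the following ways:*

- *(a) $\lambda=Ku_{K-1}/2$, if $\theta=0$ and $p=1/2$;*
- *(b) $\lambda=Kpq$, if $\theta=0$ and $p$ is arbitrary;*
- *(c) $\lambda=\frac K4\max_{m\ge0}P(X_m=\theta)$, if $p=1/2$ and $\theta$ is any integer.*

*If $\lambda<1$, then $\sum_{t\ge1}r_t\le1/(1-\lambda)$. Thus almost surely every node of the infinite network flips finitely often.*

The proof is in Appendix A. Case (a) covers $K\le11$. Case (c) covers $K\le7$, $15$ and $24$ for $|\theta|=1$, $2$ and $3$.

### 3.2 Unstable links and the ordered phase

Freezing of the tree does not settle the fate of a finite network, where a few late flips could start a large avalanche. We must also control the unstable links. Let $\theta=0$ and $0<p<1$, and consider two regions:

$$\text{(A)}\quad p=\tfrac12,\ K\le10;\qquad\qquad\text{(B)}\quad K\big(3\min(p,q)+2^{-K}\big)<1.$$

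Theorem 1 applies in both. The *class* of an input is its pattern in case (A) and its trajectory in case (B), taken jointly when two copies are followed.

**Proposition 1.** *In (A) or (B) there is $\Lambda<1$ with the following property. For all large $\tau$, given the class of input 1, link 1 of the root is unstable at time $\tau$ with probability at most $\Lambda/K$. For $p=1/2$ and $K\le9$ one may take*

$$\Lambda_K=\tfrac12\big(Ku_K+i\,u_iu_{K-i}\big),\qquad i=\lfloor K/2\rfloor.\tag{2}$$

The proof is in Appendix C. The table compares these quantities, to three decimals, with the sensitivity of [7].

| $K$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $S$ | 1 | 1.125 | 1.250 | 1.367 | 1.477 | 1.579 | 1.676 | 1.767 | 1.855 | 1.938 | 2.018 |
| $\lambda$ | .500 | .500 | .563 | .625 | .684 | .738 | .790 | .838 | .884 | .927 | .969 |
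| $\Lambda$ | .250 | .500 | .563 | .688 | .732 | .823 | .861 | .935 | .969 | .995 | – |

Our main result concerns the finite network, run until it reaches its attractor.

**Theorem 2.** *In (A) or (B) there are constants $c,C>0$, depending only on $K$ and $p$, such that the following hold.*

1. *W.h.p. the trajectory reaches a fixed point within $C\log N$ steps.*
2. *For $0<h_0\le1/2$, the normalized Hamming distance between the fixed points reached by the two copies converges in probability to a number $h_\infty$, and*

$$c\,h_0\le h_\infty\le C\,h_0.\tag{3}$$

The proof is in Appendices D and E. When $S>1$, the annealed theory predicts that an arbitrarily small damage grows to a level independent of $h_0$. Equation (3) disproves this for $2\le K\le10$, and on the repressor-rich side for every $K$. The damage does not heal either, in agreement with the dependence on $h_0$ observed in [7].

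### 3.3 The chaotic phase

Let $\theta=0$ and $p=1/2$. Two fields of strictly opposite sign give different states, whatever the node remembers. Appendix B computes the probability of this event and obtains

$$r_{t+1}\ge M(r_t),\qquad M(h_t)\le h_{t+1}\le M(h_t)+2u_K,\tag{4}$$

where $M$ is the increasing function

$$M(d)=\sum_{1\le i\le K/2}u_iu_{K-i}\,P\big(\mathrm{Bin}(K,d)\ge2i\big).\tag{5}$$

**Theorem 3.** *For $K\ge100$ we have $r_t\ge4/K$ for all $t\ge1$, and $\liminf_t h_t\ge1/(2K)$ for every $h_0>0$. As $K\to\infty$, all limit points of $h_t$ converge, uniformly in $h_0>0$, to the positive root $h^*=0.210\ldots$ of*

$$h=\tfrac2\pi\arcsin\sqrt{h/2}.$$

The proof is in Appendix F. Since $M'(0)=0$, inequality (4) alone cannot amplify a small damage, and the proof must also use the ties.

## 4 The attractor landscape

### 4.1 Absence of sparse oscillations

A node is *blinking* on an attractor if it is not constant there. In critical Kauffman networks the number of non-frozen nodes scales as $N^{2/3}$ [10]. The tie rule excludes this behaviour.

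**Theorem 4.** *For every $K$, $p$ and integer $\theta$, w.h.p. every attractor is a fixed point or has more than $N/(eK^2)$ blinking nodes. If $\theta=0$ and $K\le3$, then for every $p$, w.h.p. all attractors are fixed points.*

*Proof.* By Lemma 1, each blinking node has at least two links with blinking sources. The expected number of sets of size $n$ in which every node has two links from the set is at most

$$\binom Nn\Big[\binom K2\frac{n^2}{N^2}\Big]^n\le\Big(\frac{eK^2n}{2N}\Big)^n.$$

For $1\le n\le N/(eK^2)$ these terms are bounded by $2^{-n}$, and each tends to zero. So their sum tends to zero.

For $\theta=0$, a blinking node also needs weights of both signs. Let $B_0$ contain all nodes. Let $B_{n+1}$ contain those with weights of both signs and at least two links from $B_n$. Every $B_n$ contains all blinking nodes. By Sec. 2.2, $|B_n|/N\to\beta_n$, where

$$\beta_{n+1}=(1-p^K-q^K)\,P(\mathrm{Bin}(K,\beta_n)\ge2)\le\tfrac{27}{32}\beta_n\qquad(K\le3).$$

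Take a fixed $n$ with $\beta_n<1/(eK^2)$ and apply the first part. ∎

The need for two inputs is the mechanism behind the discontinuous transitions of bootstrap percolation [11] and of the double excitatory model of [12].

### 4.2 Basins of attraction

Let $\theta=0$. A node with only repressors never turns on. Call a node a *latch* if all its sources have only repressors. If those sources start off, the latch keeps its initial value forever.

**Theorem 5.** *For $\theta=0$, every $K$ and $0<p<1$, there is $c>0$ such that w.h.p. every basin contains at most $e^{-cN}2^N$ states. In particular, there are at least $e^{cN}$ attractors.*

*Proof.* Let $R$ be the set of nodes with only repressors, and $Z$ the set of latches outside $R$. Both have linear size w.h.p. Given these sets, the sources of the nodes in $Z$ are independent and uniform in $R$.

Scan $\lfloor\min(|Z|,|R|/2K^2)\rfloor$ nodes of $Z$, keeping those whose sources have not appeared earlier. Each is kept with conditional probability at least $1/2$. So w.h.p. we obtain $c'N$ latches with disjoint sets of sources.

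Fix an attractor. For each kept latch, choose a value to which it is not identically equal on the attractor. An initial state cannot reach the attractor if the latch has that value and its sources are off. These events are independent, and each has probability at least $2^{-K-1}$. The basin therefore has relative size at most $(1-2^{-K-1})^{c'N}$. ∎

Thus two random initial states almost never reach the same attractor, as observed numerically in [7]. The constant $c$ obtained here is very small.

## 5 Summary and discussion

We have proved that threshold networks with ties have both an ordered and a chaotic phase. At $\theta=0$ and $p=1/2$, order persists at least up to $K=10$, where the annealed sensitivity is already $1.94$. The criterion $S=1$ therefore does not locate the transition. For every $K$, both ends of the range of $p$ are ordered.

The reason is that the annealed approximation gives a damaged input a fresh chance to act at every step. Once the surrounding network has frozen, a link has only one such chance, by Lemma 1. For modelling, this means that sparse random networks with this rule store their initial conditions in exponentially many fixed points. Sustained oscillations must involve a positive fraction of the genes.

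We have not located the transition exactly. For $K=11$ we prove freezing only in the infinite network, and the range $12\le K\le99$ remains open. Theorem 3 takes $N\to\infty$ before $t\to\infty$, so it does not give the length of chaotic attractors. Unequal activating and repressing strengths are not covered.

## Appendix A: Derivation of the freezing criterion

Let $V_T=r_1+\dots+r_T$. The number of flips of the root up to time $T+1$ is at most one plus the number of sign changes among the nonzero terms of $H(0),\dots,H(T)$.

Carry out simultaneous flips of the inputs one at a time, in order of index. This gives a walk with steps $\pm1$ and mean length $KV_T$. It contains the original sequence, so it has at least as many sign changes. A sign change of the walk is a pair of consecutive steps that visits $-1,0,1$ or $1,0,-1$. The two steps must be made by different inputs $j$ and $k$.

We show that the mean number of such pairs is at most $\lambda V_T$. Then $V_{T+1}\le1+\lambda V_T$, which proves Theorem 1.

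**Case (a).** Condition on the patterns, which fix the order of the steps. By Lemma 2, the $2K$ signs just before a given pair are independent and fair. A sign change requires $x_j=x_k$ and that the other $2K-2$ signs sum to zero. This has probability $u_{K-1}/2$.

**Cases (b) and (c).** Condition instead on the trajectories of the inputs, which are independent of the weights of the root. The field can vanish only when the number of active inputs has the parity of $\theta$. This number changes by one at every step. So a walk of $n$ steps has at most $n/2$ eligible pairs.

For an eligible pair, let $Y$ be the weighted sum of the active inputs other than $j,k$. If $j$ and $k$ both switch on, or both switch off, a sign change requires $a_j=a_k$ and $Y+a_j=\theta$. Otherwise it requires $a_j=-a_k$ and $Y=\theta$. The respective probabilities are

$$p^2P(Y=\theta-1)+q^2P(Y=\theta+1)\qquad\text{and}\qquad 2pq\,P(Y=\theta).$$

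For $p=1/2$, both are at most $\frac12\max_mP(X_m=\theta)$. For $\theta=0$, the second is at most $2pq$. The first vanishes unless $Y$ has an odd number $2i-1$ of terms, and then it equals $\frac12u_i(4pq)^i\le pq$. ∎

## Appendix B: Derivation of the map $M$

Compare two times, or two copies, between which $n$ inputs differ. By Lemma 2 the two fields are $(R\pm W)/2$, where $W$ and $R$ are independent sums of $n$ and $2K-n$ fair signs. They have strictly opposite signs with probability $g_n=P(|R|<|W|)$.

Write $R=R_0+\epsilon$, with $\epsilon$ a single sign. Then

$$g_{n+1}-g_n=P(|R_0|<|W+\epsilon|)-P(|R_0+\epsilon|<|W|).$$

The numbers $|W|$ and $|R_0|$ have opposite parity. Both events hold if $|W|\ge|R_0|+3$, and both fail if $|W|<|R_0|$. If $|W|=|R_0|+1$, each has conditional probability $1/2$, except that the second fails when $R_0=0$.

The difference is therefore $\frac12P(R_0=0)P(|W|=1)$. This is $u_iu_{K-i}$ for $n=2i-1$ and zero for even $n$. Hence

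$$g_n=\sum_{1\le i\le n/2}u_iu_{K-i}.$$

Averaging over the binomial law of $n$ gives (5) and the lower bounds in (4). For the upper bound, any other damage requires one of the two fields to vanish. ∎

## Appendix C: Derivation of the bound on unstable links

### C.1 Region (B)

Condition on the trajectories of all inputs. Reversing the weights and the initial value of the root preserves instability, so we may assume $p\le q$. By Markov's inequality, a nonempty active set gives $H\ge0$ with probability at most $2p$. This settles the case in which input 1 is on at time $\tau$.

If input 1 is off, instability requires either $a_1=1$, or $H(\tau)=0$ with the root on. The latter requires one of two events:

- $H\ge0$ at the last time up to $\tau$ at which some input was on;
- no input is on up to time $\tau$, and the root started on.

Given input 1, the second event has probability at most $2^{-(K-1)}/2$. The total is at most $3p+2^{-K}$.

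### C.2 Region (A), $K\le9$

Condition on the patterns and on $H(\tau)=0$, and write $x_k=x_k(\tau)$. These $2K$ signs are now uniformly distributed subject to having sum zero. Let $D_t$ be the set of inputs whose states at times $t$ and $\tau$ differ. Then

$$H(t)=-\sum_{k\in D_t}x_k.$$

The state $s(\tau)$ is the sign of the last nonzero earlier field, or $s(0)$ if there is none. It is thus nondecreasing in every $H(t)$.

By symmetry take $x_1=1$, so that instability means $s(\tau)=1$. Deleting input 1 from all the sets $D_t$ can only raise the fields. So the worst case is that input 1 never flips, and we assume this from now on. The probability of instability is then

$$\tfrac12u_K(1+\eta),\qquad\eta=E[x_1s(\tau)\mid H(\tau)=0].$$

Under the zero-sum law, put $\varphi_K(m)=E|x_1+\dots+x_m|/(2K-m)$. Suppose that $s(\tau)$ depends on only $m$ of the signs, not including $x_1$, and let $W$ be their sum. Given these signs, $x_1$ has mean $-W/(2K-m)$. Therefore

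$$\eta\le\varphi_K(m).\tag{6}$$

This always applies with $m=K-1$.

We evaluate $\varphi_K$ by the classical telescoping of a mean deviation. Put $b_k=\binom mk\binom{2K-m}{K-k}$ and $A_k=k(K-m+k)b_k$. Then $A_{k+1}=(m-k)(K-k)b_k$, so $K(2k-m)b_k=A_k-A_{k+1}$. Summing over $k>m/2$ gives

$$\varphi_K(m)=\frac iK\,\frac{u_iu_{K-i}}{u_K},\qquad i=\lceil m/2\rceil.$$

With $m=K-1$ this yields (2), which is below one for $K\le9$.

### C.3 Region (A), $K=10$

The general bound is $\eta\le\varphi_{10}(9)<0.1719$. To improve it, let $D$ be the set of inputs that flip at the last time, up to $\tau$, at which any of them flips.

If $|D|$ is 1 or 3, the signs in $D$ determine $s(\tau)$. Then (6) gives $\eta\le1/19$ or $\eta<0.084$, respectively. If $|D|=2$, the case of equal signs contributes $\varphi_{10}(2)=1/19$. Opposite signs have probability $10/19$ and leave 18 balanced signs, of which $s(\tau)$ depends on at most 7. Hence

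$$\eta\le\tfrac1{19}+\tfrac{10}{19}\varphi_9(7)<0.1376.$$

Let $\alpha_t$ be the probability that a node flips during $[t,\tau]$. We have $\alpha_1\ge r_1=(1-u_{10})/2>0.06$. By Theorem 1, $\alpha_\tau=r_\tau<0.06$ for large $\tau$. Choose the largest $t$ with $\alpha_t\ge0.06$. By (4) and the first two terms of (5),

$$M(r_t)\le r_{t+1}\le\alpha_{t+1}<0.06<M(0.19).$$

So $r_t<0.19$, and $0.06\le\alpha_t\le r_t+\alpha_{t+1}<0.25$.

Let $Z\sim\mathrm{Bin}(9,\alpha_t)$ count the inputs $2,\dots,10$ that flip during $[t,\tau]$. If $Z\ge1$, then $1\le|D|\le Z$. Averaging over their patterns gives

$$E\eta\le0.1719-0.0849\,P(Z=1)-0.0343\,P(1\le Z\le3).$$

Both probabilities are unimodal in $\alpha_t$, and they have these lower bounds:

| $\alpha_t$ | 0.06 | 0.15 | 0.25 |
|---|---|---|---|
| $P(Z=1)$ | 0.329 | 0.367 | 0.225 |
| $P(1\le Z\le3)$ | 0.425 | 0.734 | 0.759 |

Taking endpoint minima on each of the two subintervals gives $E\eta\le0.1294$. We may therefore take $\Lambda=0.995>5u_{10}\times1.1294$. ∎

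## Appendix D: Derivation of the damage bounds on the tree

By Theorem 1 both copies freeze, so $h_\infty=\lim_th_t$ exists.

Let $\pi_n$ be the probability that reversing the initial value of one given vertex at depth $n$ ever changes the trajectory of the root. The root at time $t$ depends on finitely many vertices. Introduce their damages one at a time. Every intermediate state is uniformly distributed, so

$$h_t\le h_0\sum_{n\ge0}K^n\pi_n.$$

Consider a vertex at depth $n$ below input 1. The two trajectories of input 1 agree up to time $n-1$, and those of the root agree up to time $n$. Suppose that no other input flips at a time $\ge n$, and that link 1 is stable at time $n-1$. By Lemma 1, the root is then constant from time $n$ on in both copies, so it is never damaged.

Whether input 1 is ever damaged is determined by its class and is independent of the other inputs. Proposition 1 therefore gives, for large $n$,

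$$K^{n+1}\pi_{n+1}\le K^n\pi_n\Big(\Lambda+K(K-1)\sum_{t\ge n}r_t\Big).$$

The last factor tends to $\Lambda<1$. So the series converges, and $h_t\le Ch_0$ for all $t$.

For the lower bound, suppose that the root is a latch, is initially damaged, and has all its sources off in both copies. It then stays damaged forever. Hence $h_\infty\ge h_0\,[q^K(1-h_0)/2]^K$. ∎

## Appendix E: Derivation of the results for finite networks

We follow the dynamics for a long fixed time and show that the remaining activity is subcritical. A similar strategy is used for digraph colourings in [13]. The exploration in E.2 adapts a standard construction for epidemics and bootstrap percolation [14,15].

### E.1 Conditioning

Fix $\delta>0$ with $K^2\delta\le(1-\Lambda)/2$, and put $\varepsilon=(1-\Lambda)\delta/4$. Take $\tau$ so large that Proposition 1 applies and $r_{\tau+1}\le\varepsilon$. Instability now refers to time $\tau$. A *seed* is a node that flips at time $\tau+1$.

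The *type* of a node is its trajectory up to time $\tau$. The type of a link is that of its source. Let $\nu(\omega)$ be the probability of type $\omega$ on the tree, and $N_\omega$ the number of nodes of that type. Every type that occurs has $\nu(\omega)>0$, since the network can be unrolled into a tree.

Condition on all weights and on the types of all nodes and links. These data determine the seeds and the unstable links. By induction on time, a wiring reproduces the data exactly when every link has a source of its prescribed type. Hence the sources are conditionally independent and uniform within their types. By Sec. 2.2, we may assume that the finitely many empirical averages used below are close to their values on the tree.

The *closure* of a set is obtained by repeatedly adding any node that has an unstable link from the set, or two links from the set. Let $A$ be the closure of the seeds. By Lemma 1 and induction on time, no node outside $A$ flips after time $\tau$.

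### E.2 The size of the closure

For a function $\xi$ from types to $[0,1]$, write $|\xi|=\sum_\omega\nu(\omega)\xi(\omega)$. For a node whose links have types $\omega_1,\dots,\omega_K$, put

$$w_k=\mathbf 1\{\text{link }k\text{ unstable}\}+\sum_{l\ne k}\xi(\omega_l).$$

On the tree, define

$$f(\xi)(\omega)=E\Big[\mathbf 1\{\text{seed}\}+\sum_k\xi(\omega_k)w_k\ \Big|\ \text{the root has type }\omega\Big].$$

Call a function of types *admissible* if it is constant on classes. In case (B) every function is admissible. In case (A), reversing the weights and the initial value of the root complements its type and preserves the quantity in brackets. So $f(\xi)$ is admissible in both cases. For admissible $\xi$, Proposition 1 gives

$$|f(\xi)|\le\varepsilon+\Lambda|\xi|+K^2|\xi|^2.$$

Iterate the increasing map $\xi\mapsto\min(1,f(\xi)+\varepsilon)$ from zero. The iterates keep $|\xi|\le\delta$. They converge to an admissible fixed point, which we call $\xi$ from now on.

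**Claim.** *Fix a set $B$ of at most $\log^2N$ nodes. With probability at least $1-e^{-cN}$, the closure of the seeds together with $B$ has at most $\xi(\omega)N_\omega$ nodes of each type $\omega$.*

*Proof.* Give each link of type $\omega$ an independent uniform rank in $\{1,\dots,N_\omega\}$. Call the link *low* if its rank is at most $\xi(\omega)N_\omega$. Call a node *exposed* if it is a seed, lies in $B$, has an unstable low link, or has two low links.

Nodes are exposed independently. If $\xi(\omega)<1$, the expected number of exposed nodes of type $\omega$ is at most $(\xi(\omega)-\varepsilon/2)N_\omega$. By Hoeffding's inequality, with the stated probability there are at most $\xi(\omega)N_\omega$ exposed nodes of every type.

Now construct the wiring while exploring the closure. Process its nodes one at a time, in order of discovery. Make the $m$th processed node of type $\omega$ the source of all links of type $\omega$ and rank $m$. Process the remaining nodes afterwards in a fixed order. This gives the correct law, since at each step the unassigned ranks are independent and uniform on the unused values.

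As long as only low links have been assigned, every discovered node is exposed. The bound on exposed nodes then ensures that processing the next discovered node assigns only low links. The claim follows by induction. ∎

In particular, $|A|\le2\delta N$ w.h.p.

### E.3 Live paths

Call a link *live* if its source is in $A$ and either it is unstable or another link of the same node has its source in $A$.

Fix distinct nodes $i_0,\dots,i_\ell$ with $\ell=O(\log N)$, and one incoming link of each $i_m$ with $m\ge1$. Let $A'\supseteq A$ be the closure of the seeds together with these nodes. The set $A'$ does not depend on the sources of their links. Condition on $A'$ and apply the Claim.

The chosen links then form a live path $i_0\to\dots\to i_\ell$ with probability at most $e^{-cN}$ plus a product over those links. The factor of link $k$ of $i_m$ is $w_k/N_\omega$ if that link and $i_{m-1}$ both have type $\omega$, and zero otherwise.

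Summing these products over paths amounts to taking powers of the matrix

$$T_N(\omega,\omega')=\frac1{N_\omega}\sum_{i\text{ of type }\omega'}\ \sum_{\text{links }k\text{ of }i\text{ of type }\omega}w_k.$$

Its limit is

$$T(\omega,\omega')=K\,E\big[w_1\mathbf 1\{\text{root of type }\omega'\}\mid\omega_1=\omega\big].$$

The rows of $T$ are admissible, by the symmetry used in E.2. Also $\nu$ is constant on classes. By Proposition 1, multiplying a nonnegative admissible row vector by $T$ therefore gives an admissible vector whose total mass is at most $\Lambda+K^2\delta<1$ times the original. Starting from the all-ones vector shows that $T$ has spectral radius below one.

Consequently $\|T_N^\ell\|\le C\gamma^\ell$ for some $\gamma<1$ and all $\ell$, once $T_N$ is close to $T$. The expected number of live paths with $\ell$ links is thus at most $C'N\gamma^\ell+o(1)$. The error is negligible because there are only $e^{O(\log^2N)}$ candidate paths. With $L=\lceil2\log N/\log(1/\gamma)\rceil$, we conclude that w.h.p.:

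**(P1)** There is no live path with $L$ links.

Next count live paths with $\ell<L$ links and two further links joining nodes of the path. The further links can be chosen in at most $K^2(\ell+1)^4$ ways, and each is present with probability $O(1/N)$. At the at most two nodes that receive them, replace $w_k$ by 1. This replaces at most two factors $T_N$ by bounded matrices. The expected count is $O(N^{-1})\sum_\ell(\ell+1)^4\gamma^\ell+o(1)$, which tends to zero. So w.h.p.:

**(P2)** No live path has two further links joining its nodes.

### E.4 Conclusion

Suppose that node $i$ flips at a time $t\ge\tau+2$. Its field must have changed, so one of its sources flipped at time $t-1$. The corresponding link is live. Otherwise it would be stable and the only link of $i$ from $A$, contradicting Lemma 1. Every flip can therefore be traced back along live links, one time step per link, to time $\tau+1$.

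Consider first a node that cannot be reached from a live cycle. Its trace is a path, so by (P1) it does not flip after time $\tau+L$.

Consider next a live cycle. It has at most $L$ nodes, by (P1). Any other link entering the cycle from $A$ is live. Its source cannot be reached from a live cycle. Otherwise we would have a cycle with an extra path leaving and re-entering it, or two disjoint cycles joined by a path. In either case, deleting two links leaves a path through all the nodes involved, contradicting (P1) or (P2).

So from time $\tau+L$ on, each node of the cycle has at most one link with a non-constant source. By Lemma 1 it flips at most once more. Tracing these flips back around the cycle shows that none occurs after time $\tau+2L$. Traces of later flips avoid all cycles after that time, so (P1) excludes any flip after time $\tau+3L$. This proves part 1 of Theorem 2.

For part 2, apply the bound $|A|\le2\delta N$ to both copies. W.h.p. their final distance is within $4\delta$ of their distance at time $\tau$, which converges to $h_\tau$. Letting $\delta\to0$ and $\tau\to\infty$ identifies the limit with the $h_\infty$ of Appendix D. ∎

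## Appendix F: Derivation of the chaotic phase

The sequence $Ku_K$ is increasing, and $u_K\ge[\pi(K+\frac12)]^{-1/2}$. Hence $Ku_K\ge5.62$ for $K\ge100$.

### F.1 Persistent activity

Let $n\sim\mathrm{Bin}(K,4/K)$. Use $\log(1-x)\le-x-x^2/2$. For $m\le5$, the logarithm of the ratio of $P(n=m)$ to $e^{-4}4^m/m!$ is at most

$$\frac{4m-8+8m/K-m(m-1)/2}{K}\le0.024.$$

It follows that $P(n\ge2)\ge0.906$, $P(n\ge4)\ge0.555$ and $P(n\ge6)\ge0.195$. Since $u_{K-i}\ge u_K$, equation (5) gives

$$M(4/K)\ge u_K\big(\tfrac12\cdot0.906+\tfrac38\cdot0.555+\tfrac5{16}\cdot0.195\big)>4/K.$$

As $r_1=(1-u_K)/2>4/K$, induction in (4) gives $r_t\ge4/K$ for all $t\ge1$.

### F.2 Growth of a small damage

Let $t\ge1$ and $h_t\le0.8/K$. Condition on patterns in which exactly one input, say input 1, is damaged at time $t$, and $m\ge2$ of the others flip at time $t$ in the first copy. Let $W$ be the sum of the signs $x_k(t)$ of those $m$ inputs. Let $R$ be the sum of the remaining $2K-1-m$ signs other than $x_1(t)$. By symmetry take $x_1(t)=1$.

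If $W\le-2$ and $R=-W-1$, then $H(t)=0$ and $H(t-1)\ge-W-1>0$. The field of the other copy at time $t$ is $-1$. So the root is damaged at time $t+1$. Let $z$ be the probability of this event.

Split $u_K=P(W+R=-1)$ according to the value of $W$. Symmetry and unimodality give

$$u_K\le2z+P(|W|=1)P(R=0)+P(W=0)P(R=1).$$

The last two terms sum to $u_iu_{K-i}$ if $m=2i$, and to $2u_iu_{K-i}$ if $m=2i-1\ge3$. The product $u_iu_{K-i}$ decreases for $i\le K/2$, so their sum is at most $\frac34u_{K-2}\le0.758u_K$. Hence $z\ge0.121u_K$. Exchanging the copies gives a disjoint event with the same bound.

Each undamaged input flips at time $t$ with conditional probability at least $r_t-h_t\ge3/K$. So $m\ge2$ has conditional probability at least $1-4e^{-2.94}>0.788$.

Let $n\sim\mathrm{Bin}(K,h_t)$ now count the damaged inputs. We have $2\cdot0.121\cdot0.788>0.19$, and $g_n\ge u_K/2$ for $n\ge2$. Therefore

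$$\begin{aligned}h_{t+1}&\ge u_K\big[0.19\,P(n=1)+0.5\,P(n\ge2)\big]\\&\ge u_K\,E\Big[0.19\,n+0.12\tbinom n2-0.43\tbinom n3\Big]\\&\ge0.19\,Ku_Kh_t\ \ge\ 1.06\,h_t.\end{aligned}$$

The second inequality holds pointwise in $n$, and the third uses $Kh_t\le0.8$.

If instead $h_t>0.8/K$, then

$$h_{t+1}\ge M(0.8/K)\ge\tfrac12u_K\big(1-1.8e^{-0.792}\big)>1/(2K).$$

Thus $h_{t+1}\ge\min(1.06\,h_t,\,1/(2K))$ for all $t\ge1$. Since $h_1\ge M(h_0)>0$, we obtain $h_t\ge1/(2K)$ for all large $t$.

### F.3 Large connectivity

Since $u_i\ge1/(2\sqrt i)$, we have $g_n\ge\frac14\sqrt{\lfloor n/2\rfloor/K}$. For $Kd\ge1/2$, the probability that $\mathrm{Bin}(K,d)\ge\max(2,Kd/2)$ is bounded below by an absolute constant. Hence $M(d)\ge c\sqrt d$ in this range, with $c$ independent of $K$. By F.2 and (4), $\liminf_th_t\ge c^2$.

The central limit theorem, applied to $P(|R|<|W|)$, gives $M(d)\to\frac2\pi\arcsin\sqrt{d/2}$ as $K\to\infty$. The convergence is uniform on $[0,1]$, because $M$ is monotone and the limit is continuous. The limit is strictly concave and has the single positive fixed point $h^*$.

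Put $h_-=\liminf_th_t$ and $h_+=\limsup_th_t$. By (4),

$$c^2\le h_-\le h_+,\qquad h_-\ge M(h_-),\qquad h_+\le M(h_+)+2u_K.$$

Both therefore tend to $h^*$, uniformly in $h_0$. ∎
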